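\documentclass{amsart}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proj}{\operatorname{proj}}

\title{Height Functions and Minimal Intersection Covolume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For ergodic actions of a class of abelian groups without lattices, Avraham-Re'em, Bj\"orklund and Cullman proved that a cross section with uniformly discrete return times has intersection covolume at least twice its intensity, and that equality characterizes extensions of cut--and--project systems with an interval window. We give a short self-contained proof of both results. A single eigenfunction supplies a real coordinate on the cross section, and the lattice is read off from this coordinate. The proof needs neither Kneser's inequality nor its equality case, and it constructs no Kronecker factor and no solenoid.
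\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The times at which a random orbit visits a cross section form a stationary point process in the acting group. Avraham-Re'em, Bj\"orklund and Cullman~\cite{ABC1} measure the periodicity of this process by its \emph{intersection covolume}. In~\cite{ABC2} they identify the most periodic processes for a family of totally disconnected groups that contains \(\mathbb{Q}_p\) and the finite adeles. These are always cut--and--project processes with internal space \(\R\). We give a new proof of their theorem, organized around one question:
\begin{quote}
\emph{How can the real internal coordinate be seen directly on the cross section?}
\end{quote}

\subsection{Transverse spaces and their invariants}

Let \(G\) be a locally compact second countable (lcsc) abelian group, written additively, with Haar measure \(m\). Consider a Borel action of \(G\) on a standard probability space \((X,\mu)\) that preserves \(\mu\). For \(B\subseteq X\) and \(x\in X\) put
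\[B_x\coloneqq\{g\in G:g.x\in B\}.\]
A Borel set \(Y\subseteq X\) is a {\bf cross section} if every \(Y_x\) is nonempty and locally finite. If moreover \(x\mapsto|Y_x\cap U|\) is integrable for all compact \(U\subseteq G\), then \((X,\mu,Y)\) is a {\bf transverse \(G\)-space}. The {\bf return times set} is
\[\Lambda_Y\coloneqq\{g\in G:g.Y\cap Y\neq\emptyset\}=\bigcup\nolimits_{x\in X}(Y_x-Y_x),\]
and it is {\bf uniformly discrete} if \(0\) is isolated in \(\Lambda_Y-\Lambda_Y\). In that case the {\bf intensity} \(\iota_\mu(Y)\) and the {\bf intersection covolume} \(I_\mu(Y)\) are determined by
\begin{equation}\label{eq:def}
m(U)\,\iota_\mu(Y)=\int|Y_x\cap U|\,d\mu(x),\qquad
m(U)\,I_\mu(Y)=\iint|(Y_{x'}-Y_x)\cap U|\,d\mu(x')\,d\mu(x)
\end{equation}
for Borel sets \(U\subseteq G\). The second formula spells out the definition in~\cite[\S3]{ABC2}, where \(I_\mu(Y)\) is the intensity of a cross section of \(X\times X\) whose return times at \((x',x)\) are \(Y_{x'}-Y_x\).

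A {\bf transverse \(G\)-factor} \(\phi:(X,\mu,Y)\to(X',\mu',Y')\) is an equivariant Borel map, defined on an invariant conull set, such that \(\phi_*\mu=\mu'\) and \(Y_x=Y'_{\phi(x)}\) almost everywhere.

\subsection{The main inequality and its extremes}

An lcsc abelian group \(G\) is of {\bf class \(\mathcal{Q}\)} if it is totally disconnected, is neither discrete nor compact, and has no nontrivial character of finite order. The following inequality is from~\cite[\S1.2]{ABC2}. We will obtain it on the way to the main theorem.

\begin{mainthm}[Avraham-Re'em--Bj\"orklund--Cullman]\label{mthm:ineq}
If \(G\) is of class \(\mathcal{Q}\) and \((X,\mu,Y)\) is an ergodic transverse \(G\)-space with \(\Lambda_Y\) uniformly discrete, then \(I_\mu(Y)\geq2\,\iota_\mu(Y)\).
\end{mainthm}

A {\bf cut--and--project scheme} \((G,\R;\Gamma)\) is given by a lattice \(\Gamma<G\times\R\) whose projection to \(G\) is injective and whose projection to \(\R\) has dense image. We equip \(\Xi\coloneqq(G\times\R)/\Gamma\) with its Haar probability measure \(\xi\) and with the action \(g.\zeta\coloneqq\zeta-(g,0)\). A compact interval \(W\subset\R\), always of positive length, gives the cross section
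\[Y_W\coloneqq\{\Gamma+(0,w):w\in W\}.\]
Regarding \(\zeta\in\Xi\) as a subset of \(G\times\R\), we have
\begin{equation}\label{eq:model}
(Y_W)_\zeta=\proj_G\big(\zeta\cap(G\times W)\big).
\end{equation}
Here is the main theorem of~\cite{ABC2}, stated there in \S1.4.

\begin{mainthm}[Avraham-Re'em--Bj\"orklund--Cullman]\label{mthm:ext}
Suppose that \(G\) is of class \(\mathcal{Q}\) and that \((X,\mu,Y)\) is an ergodic transverse \(G\)-space. Then the following conditions are equivalent.
\begin{enumerate}
\item After removal of an invariant null set, \(\Lambda_Y\) is uniformly discrete and \(I_\mu(Y)=2\,\iota_\mu(Y)\).
\item There is a transverse \(G\)-factor \((X,\mu,Y)\to(\Xi,\xi,Y_W)\) for some cut--and--project scheme \((G,\R;\Gamma)\) and some compact interval \(W\subset\R\).
\end{enumerate}
When they hold, \(G\) is {\bf cosolenoidal}: there is a lattice in \(G\times\R\), and there is none in \(G\).
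\end{mainthm}

\begin{rem}
The null set in (1) is not mentioned in~\cite{ABC2}, but it has to be allowed in the implication (2)\(\Rightarrow\)(1). Indeed, (2) is unaffected if one adjoins to \(X\) a null copy of \(G\) in which \(Y\) is locally finite but not uniformly discrete.
\end{rem}

\subsection{The method and earlier work}

The proof in~\cite{ABC2}, which is the only earlier one known to us, transfers the problem to the Kronecker factor by the method of Bj\"orklund and Fish~\cite{BF}. It applies the equality case of Kneser's inequality~\cite{Kneser} once for each member of a chain of compact open subgroups. It then determines the relations between the resulting characters, assembles them into a solenoid, and identifies this solenoid with a quotient of \(G\times\R\).

We instead find one nonconstant eigenfunction that maps \(Y\) into a short arc. Its argument is a real \emph{height} on \(Y\). We view \(I_\mu(Y)\) as the measure of a union of translates of \(Y\). The highest and the lowest translates are almost disjoint, which gives Theorem~\ref{mthm:ineq}. In the case of equality, the pairs (return time, height) along an orbit fill out the intersection of a strip with a coset of a lattice, and this coset is the value of the factor map.

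Several ingredients have precedents. Mapping a set with few differences into a short arc is Freiman's idea of \emph{rectification}. As in Green and Ruzsa~\cite[\S3]{GR}, we pass from control on average over a difference set to uniform control over the set itself, though we find the character by compactness and need no sumset estimates. Characters that are almost constant on a discrete set are also central to Meyer's work~\cite{Meyer}. Extracting eigenfunctions from an invariant kernel is a classical device in the theory of weak mixing (see~\cite[Ch.~2]{EW}). The use of extreme translates is the usual proof of the Brunn--Minkowski inequality on the line, and thickening \(Y\) by a compact open subgroup is taken from~\cite{ABC2}. No result of the works just cited is used in the proofs.

\section{Cross sections and the transverse measure}\label{sct:prelim}

From now on \(G\) is of class \(\mathcal{Q}\). By van Dantzig's theorem~\cite[(7.7)]{HR}, its compact open subgroups form a base at \(0\). Since \(G\) is not discrete, they have arbitrarily small Haar measure.

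\begin{lem}\label{lem:nolattice}
The group \(G\) has no lattice.
\end{lem}

\begin{proof}
Suppose \(D<G\) is a lattice. For every open subgroup \(V\), the group \(G/(D+V)\) is finite. Its characters have finite order, so it is trivial. Thus \(D\) is dense as well as closed, and \(G=D\) is discrete, a contradiction.
\end{proof}

Let \((X,\mu,Y)\) be a transverse \(G\)-space such that \(\Lambda\coloneqq\Lambda_Y\) is uniformly discrete, and hence countable. Write \(\iota\coloneqq\iota_\mu(Y)\) and \(I\coloneqq I_\mu(Y)\). By the Lusin--Novikov theorem~\cite[(18.10)]{Kechris} there are Borel maps \(p_i:X\to G\) with \(Y_x=\{p_1(x),p_2(x),\dotsc\}\). This makes all the sets and counting functions below Borel.

\subsection{Thin sets}

Call a Borel set \(B\subseteq X\) {\bf thin} if countably many translates of \(Y\) cover it. For each thin set \(B\) there is \(\nu(B)\in[0,\infty]\) such that
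\begin{equation}\label{eq:nu}
\int|B_x\cap U|\,d\mu(x)=m(U)\,\nu(B)\quad\text{for all Borel }U\subseteq G.
\end{equation}
Indeed, if \(B\) lies in one translate of \(Y\), then the left side is a translation invariant Radon measure in \(U\), and any thin set is a countable disjoint union of such sets. On each thin set, \(\nu\) is a \(\sigma\)-finite measure. On \(Y\) it is the usual transverse measure, of mass \(\iota\). It is \(G\)-invariant because \((g.B)_x=B_x+g\). Taking \(U=G\) shows that
\begin{equation}\label{eq:null}
\nu(B)=0\iff\mu(G.B)=0.
\end{equation}
In particular \(\iota>0\).

The role of the difference set will be played by the thin sets
\[Z_x\coloneqq\bigcup\nolimits_{p\in Y_x}(-p).Y,\qquad x\in X.\]
They satisfy \(Z_{g.x}=g.Z_x\) and \((Z_x)_{x'}=Y_{x'}-Y_x\). Comparing \eqref{eq:def} with \eqref{eq:nu}, we get
\begin{equation}\label{eq:I}
I=\int\nu(Z_x)\,d\mu(x).
\end{equation}
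Call a compact open subgroup \(V<G\) {\bf small} if \(V\cap(\Lambda-\Lambda)=\{0\}\).

\begin{lem}\label{lem:thick}
Let \(V\) be small, and let \(B\) be \(Y\) or one of the sets \(Z_x\). For every bounded \(V\)-invariant Borel function \(F\) on \(X\),
\[\int_{V.B}F\,d\mu=m(V)\int_BF\,d\nu.\]
In particular \(I\leq1/m(V)<\infty\).
\end{lem}

\begin{proof}
For every \(x'\in X\) we have \(B_{x'}-B_{x'}\subseteq\Lambda-\Lambda\), so \(B_{x'}\) has at most one point in \(V\). If \(C\subseteq X\) is Borel and \(V\)-invariant, it follows that \(|(B\cap C)_{x'}\cap V|=\mathbf{1}_{V.B}(x')\mathbf{1}_C(x')\). Now \eqref{eq:nu} gives the formula for \(F=\mathbf{1}_C\), and hence for all \(F\).
\end{proof}

\subsection{Discarding null sets}\label{sct:discard}

Suppose now that \(\mu\) is ergodic. By \eqref{eq:null}, removing an invariant null set from \(X\) changes thin sets only by \(\nu\)-null sets, and it does not affect Theorems~\ref{mthm:ineq} and~\ref{mthm:ext}. We refer to this as {\bf discarding}, and we may do it countably many times. By discarding we can make an invariant Borel function constant. By \eqref{eq:null}, we can also make a thin set \(B\) empty if \(\nu(B)=0\), and make it meet every orbit if \(\nu(B)>0\).

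Apply this to the function \(x\mapsto\nu(Z_x)\) and to the sets \(Y\cap(-g).Y\), \(g\in\Lambda\). With \(\Lambda\) now denoting the return times set of what remains, we obtain
\begin{equation}\label{eq:normal}
\nu(Z_x)=I\quad\text{and}\quad Y_x-Y_x=\Lambda\qquad\text{for every }x\in X.
\end{equation}
Both properties survive further discarding.

\section{Cut--and--project spaces with an interval window}

We first prove the easy implication.

\begin{proof}[Proof of Theorem~\ref{mthm:ext}, (2)\(\Rightarrow\)(1)]
By \eqref{eq:model}, the set \(\Lambda_{Y_W}-\Lambda_{Y_W}\) is contained in \(\proj_G(\Gamma\cap(G\times J))\) for a compact interval \(J\). This projection is locally finite, so \(\Lambda_{Y_W}\) is uniformly discrete. The invariant set \(\{x:Y_x-Y_x\subseteq\Lambda_{Y_W}\}\) is conull, and after restricting to it we have \(\Lambda_Y\subseteq\Lambda_{Y_W}\). By \eqref{eq:def}, transverse factors preserve intensity and intersection covolume. It remains to compute these for \((\Xi,\xi,Y_W)\).

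The map \(j:\R\to\Xi\), \(j(r)\coloneqq\Gamma+(0,r)\), is injective, and \(g.j(r)=j(r+s)\) for \((g,s)\in\Gamma\). Hence \(j(\R)\) is thin, and \(\nu\) pulls back to a measure on \(\R\) that is finite on \(W\) and invariant under the dense group \(\proj_\R(\Gamma)\). Such a measure is a multiple of Lebesgue measure. The set \(Z_{j(r)}\) is the union of the sets \(j(W-s)\) over \(s\in\proj_\R(\Gamma)\cap(W-r)\), so it equals \(j(r+W-W)\) up to the two endpoints. Therefore \(\nu(Z_{j(r)})=2\,\nu(Y_W)\). Every orbit meets \(j(\R)\), so \eqref{eq:I} gives \(I_\xi(Y_W)=2\,\iota_\xi(Y_W)\).
\end{proof}

\section{The main inequality}

In this section and the next, \((X,\mu,Y)\) is ergodic, \(\Lambda\) is uniformly discrete, and \eqref{eq:normal} holds.

\subsection{Height functions}

\begin{defn}
A {\bf height function} is a Borel map \(h:Y\to[0,1]\) with the following properties.
\begin{enumerate}
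\item[(H1)] There is \(c:\Lambda\to\R\) such that \(h(g.y)=h(y)+c(g)\) whenever \(y\) and \(g.y\) lie in \(Y\).
\item[(H2)] The measure \(\sigma\coloneqq h_*(\nu|_Y)\) has no atoms.
\item[(H3)] For every \(x\in X\), the set \(\{h(p.x):p\in Y_x\}\) is infinite, with infimum \(0\) and supremum \(1\).
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:height}
After discarding, there exists a height function.
\end{prop}

By an {\bf eigenfunction} we mean a bounded Borel function \(f:X\to\mathbb{C}\), of modulus \(1\) almost everywhere, such that \(f(g.x)=\chi(g)f(x)\) for all \(g\) and all \(x\), where \(\chi\) is a character of \(G\) with open kernel.

\begin{lem}\label{lem:many}
There are eigenfunctions \(f_1,f_2,\dotsc\) with pairwise distinct characters, and numbers \(\lambda_n\in[\iota/2,I]\), such that
\begin{equation}\label{eq:eigen}
\int_{Z_x}f_n\,d\nu=\lambda_nf_n(x)\quad\text{for every }x\in X.
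\end{equation}
\end{lem}

\begin{proof}
Fix a small subgroup \(V\). For \(F\in L^2(\mu)\) and every \(x\in X\) put
\[TF(x)\coloneqq\frac{1}{m(V)}\int_{V.Z_x}F\,d\mu.\]
The kernel of \(T\) is \(\mathbf{1}_E/m(V)\), where \(E\coloneqq\{(x,x'):(Y_{x'}-Y_x)\cap V\neq\emptyset\}\). It is bounded and symmetric, so \(T\) is compact and self-adjoint. The function \(TF\) is bounded and \(V\)-invariant, and \(T(F\circ g)=(TF)\circ g\) everywhere, for all \(g\in G\).

The eigenspaces of \(T\) with nonzero eigenvalue are thus finite dimensional unitary representations of the abelian group \(G\). Hence \((\ker T)^\perp\) has an orthonormal basis \((f_k)\) of joint eigenvectors of \(T\) and \(G\), say \(Tf_k=\lambda_kf_k\). Represent \(f_k\) by the everywhere defined function \(\lambda_k^{-1}Tf_k\). By ergodicity \(|f_k|=1\) off an invariant null set, so \(f_k\) is a \(V\)-invariant eigenfunction in the above sense. By ergodicity and orthogonality, the characters of the \(f_k\) are distinct. Lemma~\ref{lem:thick} shows that \(f_k\) satisfies \eqref{eq:eigen}, and therefore \(|\lambda_k|\leq I\).

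Let \(N\) be the number of \(k\) with \(\lambda_k\geq\iota/2\). The set \(A\coloneqq V.Y\) satisfies \(A\times A\subseteq E\) and \(\mu(A)=m(V)\,\iota\). Using \(|\langle\mathbf{1}_A,f_k\rangle|\leq\mu(A)\) for these \(N\) indices and Bessel's inequality for the others, we find
\[\iota\,\mu(A)=\langle T\mathbf{1}_A,\mathbf{1}_A\rangle=\sum\nolimits_k\lambda_k\,|\langle\mathbf{1}_A,f_k\rangle|^2\leq N\,I\,\mu(A)^2+\frac{\iota}{2}\,\mu(A).\]
Thus \(N\geq1/(2I\,m(V))\). Since \(m(V)\) can be arbitrarily small and \eqref{eq:eigen} does not involve \(V\), the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:height}]
Take \(f_n\) and \(\lambda_n\) from Lemma~\ref{lem:many}, and discard so that \(|f_n|=1\) everywhere. Let \(L\) be the countable group generated by \(\Lambda\). The set \(\Omega\coloneqq L.Y\) is thin, and \(Z_x\subseteq\Omega\) for all \(x\in\Omega\). Since \(L^1(\Omega,\nu)\) is separable, we may pass to a subsequence along which \(f_n\) converges weak-\(*\) in \(L^\infty(\Omega,\nu)\) and \(\lambda_n\) converges. As \(\nu(Z_x)<\infty\) and \(\lambda_n\geq\iota/2\), equation \eqref{eq:eigen} shows that \(f_n(x)\) converges for every \(x\in\Omega\). Hence the eigenfunctions
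\[u_n\coloneqq f_{n+1}\overline{f_n},\]
whose characters are nontrivial, tend to \(1\) pointwise on \(\Omega\).

We claim that \(u_n\) is almost constant on all of \(Y\) when \(n\) is large. The function
\[x\longmapsto\int_{Z_x}|u_n(z)-u_n(x)|\,d\nu(z)\]
is \(G\)-invariant, and it is Borel by Lemma~\ref{lem:thick}. After discarding, it is a constant \(\delta_n\) for each \(n\). Evaluating at one point of \(\Omega\), we get \(\delta_n\to0\) by dominated convergence. For any \(y,y'\in Y\) we have \(Y\subseteq Z_y\cap Z_{y'}\), so
\[\iota\,|u_n(y)-u_n(y')|\leq\int_Y|u_n-u_n(y)|\,d\nu+\int_Y|u_n-u_n(y')|\,d\nu\leq2\delta_n,\]
which proves the claim.

Fix \(n\) with \(2\delta_n<\iota\) and a point \(y_0\in Y\). Put \(u\coloneqq u_n/u_n(y_0)\), and let \(\chi\) be its character. Then \(|u-1|<1\) on \(Y\), so the principal argument \(h\coloneqq\operatorname{Arg}u|_Y\) takes values in \((-\pi/3,\pi/3)\). If \(y,g.y\in Y\), then \(h(g.y)-h(y)\) is an argument of \(\chi(g)\) lying in \((-\pi,\pi)\). This gives (H1) with \(c\coloneqq\operatorname{Arg}\chi\).

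As \(G\) is of class \(\mathcal{Q}\) and \(\chi\neq1\), the group \(\chi(G)\) is infinite. So each level set of \(u\) has infinitely many disjoint translates and is \(\mu\)-null. By Lemma~\ref{lem:thick}, applied with a small \(V\leq\ker\chi\), it meets \(Y\) in a \(\nu\)-null set. This gives (H2).

In particular \(\operatorname{supp}\sigma\) is an infinite compact set. After an affine change of \(h\), with the corresponding rescaling of \(c\), its minimum is \(0\) and its maximum is \(1\). Finally, apply \S\ref{sct:discard} to the sets \(h^{-1}(J)\), where \(J\) runs over the open intervals with rational endpoints. Then the heights along each orbit form a dense subset of \(\operatorname{supp}\sigma\), which gives \(h(Y)\subseteq[0,1]\) and (H3).
\end{proof}

\subsection{Proof of Theorem~\ref{mthm:ineq}}\label{sct:ineq}

Fix a height function \(h\) and a point \(x_0\in X\). Write \(P\coloneqq Y_{x_0}\) and \(Z\coloneqq Z_{x_0}\), and put \(s_p\coloneqq h(p.x_0)\) for \(p\in P\). Define a Borel map
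\[t:Z\longrightarrow[-1,1],\qquad t\big((-p).y\big)\coloneqq h(y)-s_p\quad(p\in P,\ y\in Y).\]
This is unambiguous: if \((-p).y=(-q).y'\), then \(h(y')-h(y)=c(q-p)=s_q-s_p\) by (H1).

The measure \(\rho\coloneqq t_*(\nu|_Z)\) has mass \(I\). Let \(\sigma_s\) be the image of \(\sigma\) under \(r\mapsto r-s\). Restricting \(\nu\) to \((-p).Y\) shows that \(\rho\geq\sigma_{s_p}\) for every \(p\in P\). Since \(\sigma_s\) is weakly continuous in \(s\), (H3) yields \(\rho\geq\sigma_0\) and \(\rho\geq\sigma_1\). By (H2), these two measures are carried by the disjoint intervals \((0,1)\) and \((-1,0)\). Therefore
\begin{equation}\label{eq:two}
\rho\geq\sigma_0+\sigma_1,
\end{equation}
and comparing masses gives \(I\geq2\iota\).\qed

\section{The extremes of the main inequality}

We now prove the implication (1)\(\Rightarrow\)(2) of Theorem~\ref{mthm:ext}. Assume \(I=2\iota\), keep the notation of \S\ref{sct:ineq}, and put \(W\coloneqq[0,1]\).

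\subsubsection*{\textbf{Step~1}}

We show that the height decides which returns occur: after discarding,
\begin{equation}\label{eq:closed}
y\in Y,\quad g\in\Lambda,\quad h(y)+c(g)\in W\quad\Longrightarrow\quad g.y\in Y.
\end{equation}

\smallskip

The two sides of \eqref{eq:two} have the same finite mass, so they are equal. For \(s\in W\) this gives
\[\rho(W-s)=\sigma([0,1-s])+\sigma([1-s,1])=\iota.\]
Hence, for every \(q\in P\), the sets \((-q).Y\subseteq t^{-1}(W-s_q)\) both have measure \(\iota\), and their difference is \(\nu\)-null.

Given \(g\in\Lambda\), use \eqref{eq:normal} to write \(g=q-p\) with \(p,q\in P\), so that \(c(g)=s_q-s_p\). If \(y\) violates \eqref{eq:closed} for this \(g\), then \((-p).y\) lies in \(t^{-1}(W-s_q)\) but not in \((-q).Y\). Such points \(y\) therefore form a \(\nu\)-null set. We discard their orbits for each of the countably many \(g\in\Lambda\).

\subsubsection*{\textbf{Step~2}}

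For \(x\in X\) let
\[M_x\coloneqq\{(p,h(p.x)):p\in Y_x\}\subseteq G\times W.\]
We construct a subgroup \(\Gamma<G\times\R\), and a coset \(\phi(x)\) of \(\Gamma\) for every \(x\), such that
\begin{equation}\label{eq:strip}
\phi(x)\cap(G\times W)=M_x.
\end{equation}

\smallskip

By \eqref{eq:normal} and (H1), the set \(M_x-M_x\) equals \(\Delta\coloneqq\{(g,c(g)):g\in\Lambda\}\) for every \(x\). In particular \(\Delta=-\Delta\). By \eqref{eq:closed} and (H1),
\begin{equation}\label{eq:step}
(M_x+\Delta)\cap(G\times W)\subseteq M_x.
\end{equation}
By (H3), the function \(c\) takes arbitrarily small positive values. Fix \(\gamma\in\Delta\) with real coordinate in \((0,1/3]\), and put
\[\phi(x)\coloneqq M_x+\Z\gamma,\qquad\Gamma\coloneqq\Delta+\Z\gamma.\]
If \(a\in M_x\) and \(a+n\gamma\in G\times W\), then the whole progression from \(a\) to \(a+n\gamma\) lies in \(G\times W\). Repeated use of \eqref{eq:step} gives \(a+n\gamma\in M_x\), which proves \eqref{eq:strip}.

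Next we check that \(a_1+a_2-a_3\in\phi(x)\) for all \(a_1,a_2,a_3\in\phi(x)\). Adding multiples of \(\gamma\), we may assume that each \(a_i\) lies in \(G\times[1/3,2/3]\), and hence in \(M_x\). Then \(a_1+(a_2-a_3)\) lies both in \(M_x+\Delta\) and in \(G\times W\), so it lies in \(M_x\) by \eqref{eq:step}. It follows that \(\phi(x)-\phi(x)=\Gamma\) is a subgroup and that \(\phi(x)\) is one of its cosets.

\subsubsection*{\textbf{Step~3}}

We verify that \((G,\R;\Gamma)\) is a cut--and--project scheme and that \(\phi:X\to\Xi=(G\times\R)/\Gamma\) is a transverse \(G\)-factor.

\smallskip

By (H3), \(M_x\) has a point in \(G\times(0,1)\). This point is isolated in \(\phi(x)\), by \eqref{eq:strip} and the local finiteness of \(Y_x\). Thus \(\Gamma\) is discrete, and \(\Xi\) is an lcsc abelian group. The group \(\proj_\R(\Gamma)\) contains arbitrarily small positive numbers, so it is dense in \(\R\). Equivalently, \(G\times\{0\}\) has dense image in \(\Xi\).

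The map \(\phi\) is Borel, since \(\phi(x)=\Gamma+\big(p_1(x),h(p_1(x).x)\big)\) with \(p_1\) as in Section~\ref{sct:prelim}. It is equivariant, since \(M_{g.x}=M_x-(g,0)\). So the probability measure \(\phi_*\mu\) is invariant under a dense subgroup of \(\Xi\), and hence under all of \(\Xi\). Therefore \(\Xi\) is compact, \(\Gamma\) is a lattice, and \(\phi_*\mu=\xi\). Together with Lemma~\ref{lem:nolattice}, this shows that \(G\) is cosolenoidal.

If \(\Gamma\) contained some \((0,r)\) with \(r>0\), then the cocompact subgroup \(\proj_G(\Gamma)=\proj_G(\Gamma\cap(G\times[0,r]))\) would be locally finite, contrary to Lemma~\ref{lem:nolattice}. So \(\Gamma\) projects injectively to \(G\). Finally, \eqref{eq:model} and \eqref{eq:strip} give
\[(Y_W)_{\phi(x)}=\proj_G(M_x)=Y_x\quad\text{for every }x\in X.\]
This completes the proof of Theorem~\ref{mthm:ext}.\qed

\end{document}
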